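\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=3.0cm]{geometry}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\sref}[1]{\textbf{\ref{#1}}}
\newcommand{\QED}{\hfill$\blacksquare$\par\medskip}
\newcommand{\inQED}{\hfill$\square$\par\medskip}
\newcommand{\pf}{\par\noindent{\sl Proof.\ }}
\newcommand{\head}[1]{\par\medskip\noindent\textsc{#1.}\ }
\newcommand{\claim}[2]{\par\smallskip\noindent(#1)\ \emph{#2}\par\smallskip}
\newenvironment{statement}
{\par\medskip\refstepcounter{equation}\noindent\textbf{\theequation.}\ \itshape}
{\par\medskip}
\newcommand{\sect}[1]{\par\vskip 3ex\refstepcounter{section}\noindent
\textbf{\S\thesection\ #1.}\quad}
\newcommand{\subsect}[1]{\par\vskip 2.5ex\refstepcounter{subsection}\noindent
\textbf{\S\thesubsection\ #1.}\quad}

\begin{document}

\begin{center}
{\Large\textsc{Stresses and subdivisions of $K_5$}}
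\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent\textbf{\emph{Abstract.}}
By a theorem of Mader, $3n-5$ edges on $n$ vertices force a subdivided $K_5$. We prove that so does the weaker hypothesis that the graph carries a nonzero equilibrium stress when placed generically in $\R^3$. This answers the $K_5$ case of a question of Nevo, and it contains Mader's theorem, Gluck's theorem on planar graphs, and Nevo's theorem on graphs with no $K_5$ minor. The proof rests on a decomposition theorem, which we derive from the Kelmans--Seymour theorem of He, Wang and Yu: every graph with no subdivided $K_5$ is built from planar graphs by \emph{threshold sums} along at most four vertices. We also answer in the negative Mader's question of whether more than $12(n-2)/5$ edges force a $K_4^-$, a $K_{2,3}$, or a subdivided $K_5$.

\head{Preamble}
Graphs are finite and simple, and undefined terms follow~\cite{diestel}. We write $TJ$ for a subdivision of a graph $J$, and $K_r^-$ for $K_r$ less an edge. The word \emph{circuit} always means a connected $2$-regular graph; it is never used in the matroid sense.\par}

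\sect{Introduction}
Mader~\cite{Mader} proved Dirac's conjecture that a graph with $n\ge 3$ vertices and at least $3n-5$ edges contains a $TK_5$. Questions in his paper suggested a route to the stronger Kelmans--Seymour conjecture through the subgraphs $K_4^-$ and $K_{2,3}$. Ma and Yu~\cite{MaYu1,MaYu2} settled that conjecture for graphs containing $K_4^-$. Aigner-Horev~\cite{AH} settled it for apex graphs containing $K_{2,3}$, and Kawarabayashi, Ma and Yu~\cite{KMY} for all graphs containing $K_{2,3}$. The full conjecture was then proved along a different route.

\begin{statement}\label{KS}
\textup{\textbf{(He--Wang--Yu~\cite{HWY})}}\\
Every $5$-connected nonplanar graph contains a $TK_5$.
\end{statement}

The number $3n-6$ is also the rank of the generic rigidity matroid in three dimensions. Given $p\colon V(G)\to\R^d$, a \emph{stress} of $G$ at $p$ is a function $\omega\colon E(G)\to\R$ with
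\[
\sum_{u\in N(v)}\omega(uv)\,\bigl(p(u)-p(v)\bigr)=0\qquad\mbox{for every }v\in V(G).
\]
The graph is \emph{generically $d$-stress free} if for almost every $p$ the only stress is zero. A generically $3$-stress free graph on $n\geq 3$ vertices has at most $3n-6$ edges. The converse fails even when the count is imposed on all subgraphs, as is shown by two copies of $K_5^-$ glued at the ends of the missing edge.

Gluck~\cite{Gluck} proved that planar graphs are generically $3$-stress free. Nevo~\cite{Nevo} proved, for $2\le r\le 6$, that graphs with no $K_r$ minor are generically $(r-2)$-stress free. He asked whether minors can be replaced by subdivisions \cite[Problem~1.5 of the arXiv version]{Nevo}. For $r\le 4$ there is no difference, and he pointed out that a positive answer for $r=5$ would strengthen Mader's theorem. Our main result gives this answer.

\begin{statement}\label{main}
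A graph containing no $TK_5$ is generically $3$-stress free.
\end{statement}

So the count $3n-6$ does imply stress freeness once it is imposed on all topological minors. By~\cite[\S1 and \S5]{Nevo}, an equivalent form of \sref{main} is that the symmetric algebraic shifting of a graph with no $TK_5$ is $4$-colourable. This is the shifted analogue of Haj\'os' conjecture for $K_5$. We do not prove Haj\'os' conjecture itself; see~\cite{dominating} for recent progress on it. Nevo's question also has a version for exterior shifting, which fails for $r=5$ and $r=6$ (see \S\ref{exterior}). Only the symmetric case $r=6$ remains open.

Next we describe the two halves of the proof, and then a further result.

\medskip\noindent\textbf{I.}
Nevo's proof contracts edges. This is not available here, since a contraction can create a $TK_5$. We cut the graph along at most four vertices instead. The difficulty is that the cut cannot be completed into a clique on either side: in a $4$-connected graph, any $K_4$ extends to a $TK_5$. Our remedy is to share the pairs of the cut between the two sides.

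For a set $S$, let $[S]^2$ be the set of its $2$-element subsets. A set $F\subseteq[S]^2$ is a \emph{threshold set} if
\[
F=\{st\in[S]^2 : w(s)+w(t)>0\}\qquad\mbox{for some }w\colon S\to\mathbb Z;
\]
these are the edge sets of the threshold graphs of~\cite{CH}. Put $\overline F=[S]^2\sm F$. We need three examples: the empty set ($w=0$), a single pair ($w=1$ on the pair and $-1$ elsewhere), and the \emph{star} of all pairs containing a given $s$ ($w=1$ at $s$ and $0$ elsewhere).

Suppose $G=G_1\cup G_2$, where $G_1,G_2$ are proper induced subgraphs with common vertex set $S$. If $F\subseteq[S]^2$ is a threshold set, we call $G$ a \emph{threshold sum} of $G_1+F$ and $G_2+\overline F$, of \emph{order} $|S|$. Both summands have fewer vertices than $G$.

\begin{statement}\label{structure}
Every nonplanar graph containing no $TK_5$ is a threshold sum, of order at most $4$, of two graphs containing no $TK_5$. The threshold set can be taken to be empty, a single pair, or a star.
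\end{statement}

By induction, all graphs with no $TK_5$ arise from planar graphs by such sums. Unlike Wagner's theorem for $K_5$ minors, \sref{structure} is a necessary condition only. Its closest predecessor is the theorem of K\'ezdy and McGuinness~\cite{KM} that a minimal counterexample to Dirac's conjecture is $5$-connected. Our proof uses \sref{KS}. To treat $4$-connected graphs it studies circuits through three prescribed vertices, a method that goes back to Watkins and Mesner~\cite{WM} and was applied to $TK_5$ in~\cite{MaYu1,AH}.

\medskip\noindent\textbf{II.}
Threshold sums preserve stress freeness in every dimension.

\begin{statement}\label{glue}
A threshold sum of order at most $d+1$ of two generically $d$-stress free graphs is generically $d$-stress free.
\end{statement}

The case $F=\emptyset$ is a form of the usual gluing lemma~\cite{AR}. The case of a single pair includes the classical $1$-extension of Henneberg (see~\cite{TW}). We are not aware of the general statement in the literature. Its proof uses the classical projective invariance of stresses (see~\cite{CW}): we fix the points of $S$ and distort one summand by a projective map, until the forces that the two summands can exert on $S$ are unable to cancel.

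\medskip\noindent\textbf{III.}
The route through $K_4^-$ and $K_{2,3}$ mentioned above has a first phase which was never completed. Mader~\cite{Mader} asked: \textsl{does every graph with $n\ge4$ vertices and more than $12(n-2)/5$ edges contain $K_4^-$, $K_{2,3}$, or a $TK_5$?} The bound is the one that Euler's formula gives for planar graphs. By~\cite{KMY}, a positive answer would give another proof of \sref{KS}. The answer is negative, and by a margin linear in $n$.

\begin{statement}\label{counter}
For every $m\geq1$ there is a graph with $n=276m+57$ vertices and $\frac{12}{5}(n-2)+\frac35m$ edges which has no subgraph $K_4^-$, no subgraph $K_{2,3}$, and no $K_5$ minor.
\end{statement}

These graphs have fewer than $5n/2$ edges. Thus the weaker form of the question stated in~\cite{AH}, with $\lfloor 5n/2\rfloor$ edges, is not settled here.

\head{Organization}
In \S\ref{pre} we fix notation and list the results we quote. We prove \sref{structure} in \S\ref{sec-structure}, then \sref{glue} and \sref{main} in \S\ref{sec-stress}. The construction for \sref{counter} is in \S\ref{sec-counter} and is independent of the rest.

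\sect{Preliminaries}\label{pre}
\head{Agreement}
If $F$ is a set of pairs of vertices of $J$, then $J+F$ is obtained by adding as edges those pairs of $F$ that are not edges already. For $Y\subseteq V(J)$, the set $N_J(Y)$ consists of the vertices outside $Y$ that have a neighbour in $Y$.

\head{Splittings and disconnectors}
A \emph{splitting} of $G$ is a pair $(A,B)$ of proper induced subgraphs with $A\cup B=G$. Its \emph{boundary} is $S=V(A)\cap V(B)$. Then $G-S$ is disconnected, and we call $S$ an $|S|$-\emph{disconnector}.

A graph $J$ is a \emph{topological minor} of $G$ if $G$ contains a $TJ$. If $G$ has no $TK_5$, then neither do its topological minors. The following is immediate.

\begin{statement}\label{route}
Let $(A,B)$ be a splitting of $G$ with boundary $S$, and let $F\subseteq[S]^2$. Suppose $B$ contains internally disjoint paths, one joining each pair of $F$, none with an inner vertex in $S$. Then $A+F$ is a topological minor of $G$.
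\end{statement}

\head{Paths and circuits}
Let $v\notin W$. A $(v,W)$-\emph{path} starts at $v$, ends in $W$, and has no inner vertex in $W$. A $(v,W)$-$k$-\emph{fan} consists of $k$ such paths, any two of which share only $v$. By Menger's theorem, if there is no such fan, then a set of fewer than $k$ vertices other than $v$ meets all $(v,W)$-paths.

A $T$-\emph{circuit} is a circuit containing the vertex set $T$.

\begin{statement}\label{insert}
If a circuit $C$ contains $t_1,t_2$ but not $t_3$, and there is a $(t_3,V(C))$-$3$-fan, then there is a $\{t_1,t_2,t_3\}$-circuit.
\end{statement}

\noindent
Indeed, two ends of the fan lie on the same $t_1t_2$-arc of $C$, and the part of that arc between them can be replaced by two members of the fan. We also use two known results.

\begin{statement}\label{perfect}
\textup{\textbf{(Perfect~\cite{Perfect})}}
If there is a $(v,W)$-$k$-fan, then the ends in $W$ of any smaller $(v,W)$-fan are among the ends of some $(v,W)$-$k$-fan.
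\end{statement}

\begin{statement}\label{lovasz}
\textup{\textbf{(Lov\'asz~\cite[Problem 6.67]{Lovasz})}}
Three independent edges of a $3$-connected graph lie on a common circuit, unless deleting them disconnects the graph.
\end{statement}

\head{Stresses}
The base of our induction is the following.

\begin{statement}\label{gluck}
\textup{\textbf{(Gluck~\cite{Gluck})}}
Planar graphs are generically $3$-stress free.
\end{statement}

We work in homogeneous coordinates. For $q\colon V(G)\to\R^{d+1}$, a $q$-\emph{stress} of $G$ is a function $\omega\colon E(G)\to\R$ with
\[
\sum_{u\in N(v)}\omega(uv)\;q(v)\wedge q(u)=0\qquad\mbox{for every }v\in V(G).
\]
We extend $\omega$ by zero to all other pairs of vertices. We call $q$ \emph{free} for $G$ if the only $q$-stress is zero. Three properties will be used.

\smallskip\noindent
(P.1) Composing $q$ with an invertible linear map does not change the $q$-stresses.

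\noindent
(P.2) Suppose $q'(v)=c(v)q(v)$ with all $c(v)\ne0$. Then $\omega$ is a $q'$-stress if and only if $uv\mapsto c(u)c(v)\omega(uv)$ is a $q$-stress.

\noindent
(P.3) $G$ is generically $d$-stress free if and only if some $q$ is free for $G$, and in that case almost every $q$ is free.

\smallskip
The first two are clear. For (P.3), observe that freeness of $q$ is the nonvanishing of some minor of a matrix whose entries are polynomials in $q$. So it holds for no $q$ or for almost all $q$, and the same is true of the corresponding property of $p\colon V(G)\to\R^d$. By (P.2) we may then restrict attention to maps $q(v)=(p(v),1)$. For these, the condition at $v$ says that $\sum_u\omega(uv)(q(u)-q(v))$ is a multiple of $q(v)$. Its last coordinate is zero, so it is such a multiple only if it vanishes. Hence the $q$-stresses are exactly the stresses at $p$.

\sect{Proof of \sref{structure}}\label{sec-structure}
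The main case is that of a $4$-connected graph of minimum degree at least $5$. There we look for a splitting in which one side supplies a star on the boundary and the other side supplies the complementary triangle.

\subsect{Stars and triangles}
A star is obtained from a degree condition alone.

\begin{statement}\label{star}
Let $G$ be $k$-connected, let $(A,B)$ be a splitting whose boundary $S$ has size $k\ge2$, and let $s\in S$ have at least $k-1$ neighbours in $A$. Then $A$ contains an $(s,S-s)$-$(k-1)$-fan.
\end{statement}

\pf
Otherwise a set $Z\subseteq V(A)-s$ with $|Z|\le k-2$ meets all $(s,S-s)$-paths in $A$. Let $Q$ be the vertex set of the component of $A-Z$ containing $s$, so that $Q\cap S=\{s\}$. The set $Q-s$ is nonempty, because $s$ has more than $|Z|$ neighbours in $A$. It is separated from $V(B)\sm S$ by $Z+s$, which contradicts $k$-connectivity.\QED

Three stars yield a triangle.

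\begin{statement}\label{three-stars}
Let $S=\{s,t_1,t_2,t_3\}$ be a set of four vertices of a graph $A$, where $T=\{t_1,t_2,t_3\}$ is stable. If $A$ contains a $(t_i,S-t_i)$-$3$-fan for each $i$, then $A$ contains a $T$-circuit.
\end{statement}

\pf
Suppose there is no $T$-circuit. No single vertex $y$ separates $t_1$ from $t_2$. For such a $y$ would be an inner vertex of the $t_1t_2$-path in the fan at $t_1$, and of the $t_2t_1$-path in the fan at $t_2$. The other members of these fans would then join both $t_1$ and $t_2$ to $t_3$ in $A-y$. So some circuit $C$ contains $t_1$ and $t_2$, and $t_3\notin V(C)$.

Let $R_1,R_2,R$ be the members of the fan at $t_3$ that end at $t_1,t_2,s$, respectively. By \sref{insert}, $R$ misses $C$. Stop $R_1$ and $R_2$ at their first vertices $z$ and $z'$ on $C$. Together they form a $zz'$-path $P_3$ through $t_3$. Neither $zz'$-arc of $C$ contains both $t_1$ and $t_2$, as it would form a $T$-circuit with $P_3$. So we may name the arcs $P_1,P_2$, with $t_i$ an inner vertex of $P_i$.

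Put $W=V(P_2\cup P_3\cup R)$. Since $S-t_1\subseteq W$ and $t_1\notin W$, there is a $(t_1,W)$-$3$-fan. The path $P_1$ is a $(t_1,W)$-$2$-fan with ends $z,z'$. By \sref{perfect}, there is a $(t_1,W)$-$3$-fan with ends $z,z'$ and some third vertex $y$. If $y$ lies on $R$, extend the member ending at $y$ along $R$ to $t_3$. In either case we obtain a $3$-fan from $t_1$ to the circuit $P_2\cup P_3$. Now \sref{insert} gives a $T$-circuit, a contradiction.\QED

\subsect{The $4$-connected case}

\begin{statement}\label{four}
Let $G$ be a $4$-connected graph of minimum degree at least $5$ which has a $4$-disconnector and contains no $TK_5$. Then there are a splitting $(A,B)$ with boundary $S$ of size $4$, and a vertex $s\in S$, such that $A$ contains an $(s,S-s)$-$3$-fan and $B-s$ contains an $(S-s)$-circuit.
\end{statement}

\pf
Consider pairs $(X,s)$ in which $X$ is a nonempty vertex set, $|N_G(X)|=4$, $X\cup N_G(X)\ne V(G)$, and $s\in N_G(X)$ has at least three neighbours outside $X$. Such pairs exist. Indeed, a boundary vertex of a splitting along a $4$-disconnector has at least three neighbours in one of the two sides, and we can take for $X$ the vertices not in that side.

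Choose such a pair with $|X|$ minimum, and put
\[
S=N_G(X),\qquad T=S-s=\{t_1,t_2,t_3\},\qquad A=G-X,\qquad B=G[X\cup S],\qquad H=B-s.
\]
The required fan exists by \sref{star}. It remains to find a $T$-circuit in $H$. Note that $|X|\geq2$, since all degrees are at least $5$.

\claim{\sref{four}.A}{Every nonempty proper subset $Y$ of $X$ has $|N_H(Y)|\ge4$.}
\pf
By $4$-connectivity, $|N_G(Y)|\ge4$. If $|N_H(Y)|\le3$, then $|N_G(Y)|=4$ and $s\in N_G(Y)$. So $(Y,s)$ contradicts the choice of $(X,s)$.\inQED

\claim{\sref{four}.B}{Each $t_i$ has at least two neighbours in $X$, and $H$ is $2$-connected.}
\pf
If $u$ were the only neighbour of $t_i$ in $X$, then $N_H(X-u)\subseteq (T-t_i)+u$, contrary to (\sref{four}.A). The same claim shows that $G[X]$ is connected, as the neighbours in $H$ of any of its components lie in $T$. So $H$ and each $H-t_i$ are connected.

Suppose $H-y$ is disconnected for some $y\in X$. One of its components contains at most one vertex of $T$. The set $Y$ of vertices of $X$ in that component is nonempty by the first assertion, and $|N_H(Y)|\le2$. This contradicts (\sref{four}.A).\inQED

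From now on assume, towards a contradiction, that $H$ has no $T$-circuit.

\claim{\sref{four}.C}{Each $t_i$ has exactly two neighbours in $H$, and both lie in $X$.}
\pf
By symmetry let $i=3$. By (\sref{four}.B), some circuit $C$ of $H$ contains $t_1$ and $t_2$. It avoids $t_3$, so it meets $X$. By \sref{insert} and Menger's theorem, a set $Z$ of at most two vertices other than $t_3$ meets all $(t_3,V(C))$-paths in $H$.

Let $Q$ be the vertex set of the component of $H-Z$ containing $t_3$. Since $Q$ misses $C$, the set $Q-t_3$ is a proper subset of $X$. Its neighbours in $H$ lie in $Z+t_3$, so it is empty by (\sref{four}.A). Hence $t_3$ has at most two neighbours in $H$, and (\sref{four}.B) completes the proof.\inQED

Write $N_H(t_i)=\{a_i,b_i\}$.

\claim{\sref{four}.D}{No vertex of $X$ is adjacent to all of $t_1,t_2,t_3$.}
\pf
Suppose $z$ is such a vertex, and take $h\in X-z$. There is an $(h,T+z)$-$4$-fan in $H$. For otherwise a set of at most three vertices would separate $h$ from $T+z$, and the component containing $h$ would be a subset of $X-z$ violating (\sref{four}.A).

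By (\sref{four}.C), $T$ is stable and each $t_i$ has at least three neighbours in $A$. So \sref{star} and \sref{three-stars} give a $T$-circuit in $A$. This circuit, the fan at $h$, and the edges $zt_1,zt_2,zt_3$ form a $TK_5$ with branch vertices $h,z,t_1,t_2,t_3$, a contradiction.\inQED

\claim{\sref{four}.E}{The six vertices $a_1,b_1,a_2,b_2,a_3,b_3$ are distinct.}
\pf
Suppose, without loss of generality, that $a_1=a_2=z$. By (\sref{four}.D), $z\notin\{a_3,b_3\}$. Two disjoint paths from $\{b_1,b_2\}$ to $\{a_3,b_3\}$ in $G[X-z]$ would form a $T$-circuit with the paths $b_1t_1zt_2b_2$ and $a_3t_3b_3$. So a set $Z\subseteq X-z$ with $|Z|\le1$ meets all paths of $G[X-z]$ between these two sets.

Let $Y$ be the vertex set of a component of $G[X-z]-Z$ that contains $a_3$ or $b_3$. It contains neither $b_1$ nor $b_2$. Hence $N_H(Y)\subseteq Z\cup\{z,t_3\}$, contrary to (\sref{four}.A).\inQED

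To conclude, let $J=G[X]+\{a_1b_1,a_2b_2,a_3b_3\}$. We claim that $J$ is $3$-connected. Suppose that deleting at most two vertices splits the rest of $J$ into nonempty sets $Y_1,Y_2$ with no edge of $J$ between them. No $t_i$ has neighbours in both sets, since $a_ib_i\in E(J)$. So one of the sets is adjacent to at most one vertex of $T$, and this set violates (\sref{four}.A).

A circuit of $J$ through the three edges $a_ib_i$ would give a $T$-circuit in $H$. By (\sref{four}.E) and \sref{lovasz}, deleting these edges disconnects $J$. As $J$ is $3$-edge-connected, there is a set $Y\subset X$ such that they are precisely the edges of $J$ leaving $Y$. We may assume that $a_1,a_2,a_3\in Y$.

The neighbours in $H$ of $Y\sm\{a_1,a_2,a_3\}$ lie in $\{a_1,a_2,a_3\}$. So $Y=\{a_1,a_2,a_3\}$, by (\sref{four}.A). It follows that
\[
N_G(a_i)\subseteq (Y-a_i)\cup\{b_i,t_i,s\}\qquad (i=1,2,3),
\]
and equality holds because all degrees are at least $5$. Thus $Y+s$ induces a $K_4$. Any other vertex has a $4$-fan to $Y+s$, since $G$ is $4$-connected. This gives a $TK_5$, the final contradiction.\QED

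\subsect{Proof of \sref{structure}}
Let $G$ be nonplanar with no $TK_5$. Then $G$ has at least six vertices.

Suppose first that some vertex $v$ has degree at most $4$. Put $S=N(v)$, $G_1=G-v$ and $G_2=G[S+v]$. If $|S|\le3$, take $F=\emptyset$. Then $G_1+F\subseteq G$, and $G_2+\overline F$ has at most four vertices. If $|S|=4$, then some pair of $S$ is nonadjacent, because $K_5\not\subseteq G$. Let $F$ consist of this pair. Then $G_1+F$ is a topological minor of $G$, and $G_2+\overline F\cong K_5^-$. In both cases neither summand contains a $TK_5$.

So assume that the minimum degree is at least $5$, and let $k=\kappa(G)$. By \sref{KS}, $k\le4$, and so $G$ has a $k$-disconnector. If $k\le1$, any splitting along it will do, since $[S]^2$ is empty.

If $k\in\{2,3,4\}$, we claim that there are a splitting $(A,B)$ with boundary $S$ of size $k$, and a vertex $s\in S$, such that
\begin{equation}\label{both}
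\mbox{$B+F$ and $A+\overline F$ are topological minors of $G$, where $F$ is the star at $s$.}
\end{equation}
Here $\overline F=[S-s]^2$. For $k=4$, this follows from \sref{four} and \sref{route}.

For $k\in\{2,3\}$, take any splitting with a boundary $S$ of size $k$, and any $s\in S$. Name the sides so that $s$ has at least three neighbours in $A$. By \sref{star} and \sref{route}, $B+F$ is a topological minor of $G$. If $k=2$, then $\overline F$ is empty. If $k=3$, then $\overline F$ is a single pair. Every component of $B-S$ is adjacent to both vertices of this pair, so \sref{route} applies again.

This proves (\ref{both}), and we take $G_1=B$ and $G_2=A$.\QED

\sect{Stresses in threshold sums}\label{sec-stress}

\subsect{Proof of \sref{glue}}
Let $G=G_1\cup G_2$, $S$, $F$ and $w$ be as in the definition of a threshold sum, with $|S|\le d+1$. Suppose that $G_1+F$ and $G_2+\overline F$ are generically $d$-stress free.

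By (P.3), there are maps $q_1$ free for $G_1+F$ and $q_2$ free for $G_2+\overline F$, each sending the vertices of $S$ to linearly independent vectors. Index the standard basis $(e_j)$ of $\R^{d+1}$ by a set containing $S$. By (P.1), we may assume that $q_1(s)=q_2(s)=e_s$ for all $s\in S$.

Let $M=[S]^2\sm E(G)$. For a function $\sigma$ on pairs of vertices, write $\|\sigma\|$ for its largest absolute value, and $\|\sigma\|_I$ for its largest absolute value on a set $I$ of pairs (zero if $I=\emptyset$).

\claim{\sref{glue}.A}{There is a constant $C\geq1$ such that every $q_1$-stress $\sigma$ of $G_1+[S]^2$ and every $q_2$-stress $\tau$ of $G_2+[S]^2$ satisfy}
\[
\|\sigma\|\le C\|\sigma\|_{M\sm F}\qquad\mbox{and}\qquad\|\tau\|\le C\|\tau\|_{M\cap F}.
\]
\pf
If $\sigma$ vanishes on $M\sm F$, then it is a $q_1$-stress of $G_1+F$, and so it is zero. Hence $\|\cdot\|_{M\sm F}$ is a norm on the finite-dimensional space of these stresses, and is therefore equivalent to $\|\cdot\|$. The argument for $\tau$ is the same, using $G_2+\overline F$.\inQED

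Fix $\lambda>C^2$. Let $D$ be the diagonal map with $De_s=\lambda^{w(s)}e_s$ for $s\in S$, and $De_j=e_j$ for $j\notin S$. Define
\[
q(v)=\begin{cases}q_1(v)&\mbox{if }v\in V(G_1),\\ Dq_2(v)&\mbox{if }v\in V(G_2)\sm S.\end{cases}
\]
By (P.3), it suffices to show that $q$ is free for $G$. Let $\omega$ be a $q$-stress of $G$.

\claim{\sref{glue}.B}{We can write $\omega=\sigma+\rho$, where $\sigma$ is a $q$-stress of $G_1+[S]^2$ and $\rho$ is a $q$-stress of $G_2+[S]^2$.}
\pf
Let $E_1$ be the set of edges of $G_1$ that have an end outside $S$. For $v\in V(G_1)$, put $f(v)=\sum_{uv\in E_1}\omega(uv)q(u)$.

The two contributions of each edge to $\sum_v q(v)\wedge f(v)$ cancel, so this sum is zero. Each term with $v\notin S$ is zero as well, because $\omega$ is a stress. Hence $\sum_{s\in S}e_s\wedge f(s)=0$. In coordinates, this says that $f(s)_j=0$ for $s\in S$ and $j\notin S$, and that $f(s)_t=f(t)_s$ for $s,t\in S$.

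Define $\sigma=\omega$ on $E_1$, and $\sigma(st)=-f(s)_t$ for $st\in[S]^2$. For each $s\in S$,
\[
f(s)+\sum_{t\in S-s}\sigma(st)e_t=f(s)_s\,e_s .
\]
So $\sigma$ is a $q$-stress of $G_1+[S]^2$. The difference $\rho=\omega-\sigma$ is a $q$-stress of $G+[S]^2$ that vanishes on $E_1$, as required.\inQED

Since $q=q_1$ on $G_1$, the function $\sigma$ is a $q_1$-stress. On $V(G_2)$ we have $D^{-1}q(v)=c(v)q_2(v)$, where $c(s)=\lambda^{-w(s)}$ for $s\in S$, and $c(v)=1$ otherwise. By (P.1) and (P.2), the function $\tau(uv)=c(u)c(v)\rho(uv)$ is a $q_2$-stress of $G_2+[S]^2$.

As $\omega$ vanishes on $M$, we have
\[
|\sigma(st)|=|\rho(st)|=\lambda^{w(s)+w(t)}\,|\tau(st)|\qquad\mbox{for all } st\in M.
\]
The exponent is at least $1$ on $F$ and at most $0$ on $\overline F$. Together with (\sref{glue}.A), this gives
\[
\lambda\|\tau\|\le C\lambda\|\tau\|_{M\cap F}\le C\|\sigma\|\le C^2\|\sigma\|_{M\sm F}\le C^2\|\tau\|.
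\]
Since $\lambda>C^2$, we get $\tau=0$, and then $\sigma=0$ from the same inequalities. Hence $\rho=0$ and $\omega=0$.\QED

\subsect{Proof of \sref{main}}
We use induction on the number of vertices. Let $G$ contain no $TK_5$. If $G$ is planar, apply \sref{gluck}. Otherwise, by \sref{structure}, $G$ is a threshold sum of order at most $4$ of two smaller graphs with no $TK_5$. These are generically $3$-stress free by induction. By \sref{glue} with $d=3$, so is $G$.\QED

\subsect{The exterior version}\label{exterior}
For exterior shifting, stress freeness is replaced by Kalai's $d$-\emph{acyclicity}~\cite{Kalai} (see~\cite[\S5]{Nevo}). This means that, for generic $p\colon V(G)\to\R^d$, no nonzero skew-symmetric function $\omega$ supported on adjacent pairs satisfies $\sum_u\omega(v,u)p(u)=0$ for all $v$.

It is known~\cite{Kalai} that $K_{d+1,d+1}$ is not $d$-acyclic. To see this, take nontrivial linear dependences $\alpha$ and $\beta$ among the vectors of the two colour classes, and put $\omega(x,y)=-\omega(y,x)=\alpha(x)\beta(y)$.

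On the other hand, $K_{d+1,d+1}$ has no $TK_{d+2}$ for $d\geq3$. Suppose that $j$ branch vertices lie in one class, where $j\ge(d+2)/2$, so that $j\geq3$. The other class has only $j-1$ vertices that are not branch vertices, whereas the paths joining these $j$ branch vertices need $\binom j2$ of them. So $K_{4,4}$ and $K_{5,5}$ refute the exterior version of Nevo's question for $r=5$ and $r=6$.

\sect{Proof of \sref{counter}}\label{sec-counter}
Call a graph \emph{thin} if any two vertices have at most two common neighbours, and any two adjacent vertices have at most one. The thin graphs are exactly those containing neither $K_{2,3}$ nor $K_4^-$.

\head{Outline}
We first build a thin plane graph $L$ with three terminals on its outer face. Two copies of $L$ glued at their terminals attain Mader's bound exactly. We then substitute this pair of copies for edge-disjoint triangles of a graph $Z$ with $3|V(Z)|-6$ edges. Each edge of $Z$ outside these triangles contributes a surplus of $1/5$. Throughout, the index $i$ is taken modulo $3$.

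\subsect{The graph $L$}
Start with a hexagon $a_0p_0a_1p_1a_2p_2$ in the plane. Fill its interior with faces in the six rounds below, each performed for all $i$. Every new face is attached along a path on the boundary of the region still unfilled. The last column lists one third of that boundary after the round; the rest is obtained by increasing the indices.
\[
\begin{array}{c|l|l}
\mbox{round}&\mbox{new faces}&\mbox{new boundary}\\ \hline
1& a_ip_ib_i,\quad p_ia_{i+1}c_i & a_0b_0p_0c_0\\
2& b_ip_ic_id_i,\quad c_{i-1}a_ib_ie_i & e_0b_0d_0c_0\\
3& e_ib_id_i,\quad d_ic_if_i,\quad c_ie_{i+1}g_i & e_0d_0f_0c_0g_0\\
4& f_ic_ig_ih_i,\quad g_ie_{i+1}d_{i+1}f_{i+1} & f_0h_0g_0\\
5& h_ig_if_{i+1},\quad f_ih_ik_i & f_0k_0h_0\\
6& k_ih_if_{i+1}k_{i+1} & k_0
\end{array}
\]
The remaining region is the triangle $k_0k_1k_2$. Let $L$ be the resulting plane graph, and call $a_0,a_1,a_2$ its \emph{terminals}. It has $30$ vertices. Every edge lies on exactly one of the $22$ triangular faces, so it has $66$ edges.

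\begin{statement}\label{sheet}
$L$ is thin and $L+\{a_0a_1,a_1a_2,a_2a_0\}$ is planar. Any two terminals are nonadjacent in $L$ and have exactly one common neighbour. No vertex is adjacent to all three terminals.
\end{statement}

\pf
Planarity holds because the terminals lie on the outer face. Increasing all indices by one is an automorphism, so the other assertions need only be checked at vertices of index $0$. The second column below is read off from the faces, and the third is computed from the second.
\[
\begin{array}{c|l|l}
x&N_L(x)&\mbox{all $y\neq x$ with }|N_L(x)\cap N_L(y)|\geq2\\ \hline
a_0& p_0,b_0,p_2,c_2 & e_0\\
p_0& a_0,b_0,a_1,c_0 & d_0\\
b_0& a_0,p_0,d_0,e_0 & c_0,c_2\\
c_0& p_0,a_1,d_0,f_0,e_1,g_0 & b_0,b_1,h_0\\
d_0& b_0,e_0,c_0,f_0 & p_0,g_2\\
e_0& b_0,d_0,c_2,g_2 & a_0,f_0\\
f_0& c_0,d_0,g_2,h_2,h_0,k_0 & e_0,g_0,k_2\\
g_0& c_0,e_1,h_0,f_1 & f_0,d_1\\
h_0& g_0,f_1,f_0,k_0 & c_0,k_1\\
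k_0& f_0,h_0,k_1,k_2 & f_1,h_2
\end{array}
\]
Each $y$ in the third column is nonadjacent to $x$ and has exactly two common neighbours with $x$; these pairs are the diagonals of the quadrangular faces. The only common neighbour of $a_i$ and $a_{i+1}$ is $p_i$.\QED

\subsect{The construction}
Let $Z_1$ be the graph on nine vertices $u_i,v_i,w_i$ formed by the six edge-disjoint triangles $u_iu_{i+1}w_i$ and $v_iv_{i+1}w_i$, together with the three independent edges $u_iv_i$. It is planar, being a triangular prism with a vertex added in each quadrangular face.

Let $Z$ be obtained from $m$ copies of $Z_1$ by identifying their triangles $u_0u_1w_0$, vertex by corresponding vertex. Then $Z$ has $6m+3$ vertices. Its edge set is partitioned into a family $\mathcal T$ of $5m+1$ triangles and the set $R$ of the $3m$ copies of the edges $u_iv_i$. The edges of $R$ form a forest. Every triangle of $Z$ lies in a single copy of $Z_1$, so
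\begin{equation}\label{R}
\mbox{no triangle of $Z$ contains two edges of $R$.}
\end{equation}

For each triangle of $\mathcal T$, delete its three edges and attach two new copies of $L$, identifying the terminals of each copy with the vertices of the triangle. Call the resulting graph $G$. It has
\[
n=6m+3+54(5m+1)=276m+57
\]
vertices, and its number of edges is
\[
3m+132(5m+1)=663m+132=\tfrac{12}{5}(n-2)+\tfrac35m.
\]

\claim{\sref{counter}.A}{$G$ has no $K_5$ minor.}
\pf
If the deleted edges are restored, the graph is obtained from planar graphs by pasting along triangles, by \sref{sheet}. Such pasting does not create a $K_5$ minor (see~\cite{diestel}).\inQED

\claim{\sref{counter}.B}{$G$ is thin.}
\pf
Let $x,y$ be distinct vertices. Suppose first that $x\notin V(Z)$, and let $L'$ be the copy of $L$ containing $x$. All neighbours of $x$ lie in $L'$, and $L'$ is an induced subgraph of $G$. If $y\in V(L')$, we are done since $L$ is thin. If $y\notin V(L')$, then $x$ and $y$ are nonadjacent, and their common neighbours are terminals of $L'$. By \sref{sheet}, $x$ is adjacent to at most two terminals.

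Now suppose $x,y\in V(Z)$. A common neighbour outside $V(Z)$ lies in a copy of $L$ attached to a triangle of $\mathcal T$ that contains both $x$ and $y$. A common neighbour in $V(Z)$ is joined to $x$ and $y$ by edges of $R$.

If no triangle of $\mathcal T$ contains both $x$ and $y$, then they have at most one common neighbour, because $R$ is a forest. Otherwise exactly one triangle of $\mathcal T$ contains them, and they are nonadjacent in $G$. They have one common neighbour in each of the two copies of $L$ attached to that triangle, and none in $V(Z)$ by (\ref{R}).\inQED

Claims (\sref{counter}.A) and (\sref{counter}.B) prove \sref{counter}.\QED

\end{document}
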